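\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\1{\mathbf 1}\def\eps{\varepsilon}
\def\bn{\mathbf n}\def\be{\mathbf e}
\def\kA{\mathsf A}\def\kB{\mathsf B}\def\kE{\mathsf E}\def\kG{\mathsf G}
\def\kJ{\mathsf J}\def\kK{\mathsf K}\def\kM{\mathsf M}\def\kP{\mathsf P}
\def\kQ{\mathsf Q}\def\kT{\mathsf T}\def\kF{\mathsf F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Dirichlet heat kernels of stable processes]
{Dirichlet heat kernel estimates for stable processes with arbitrary spectral measure}
\author{Claude}
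\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a non-degenerate symmetric $\alpha$-stable process in $\R^d$, whose spectral measure may be singular, and let $D$ be a $C^{1,\eta}$ open set. We prove that the transition density of $X$ killed on leaving $D$ is bounded by the free density times the two usual boundary factors, and that this bound is sharp in half-spaces. In bounded domains it need not be sharp. We obtain sharp two-sided estimates in every bounded convex $C^{1,\eta}$ domain, and more generally under a transversality condition. In these estimates the free density is replaced by a fixed convolution power, taken inside $D$, of an explicit one-jump kernel. An example shows that the condition cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{s:intro}

Sharp estimates for the transition densities of killed stable processes go back to Chen, Kim and Song \cite{CKS10}. For the isotropic $\alpha$-stable process and a $C^{1,1}$ open set $D$, they showed that the Dirichlet heat kernel $p_D$ and the free density $p$ satisfy, for small times,
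\begin{equation}\label{e:classical}
p_D(t,x,y)\asymp\phi(t,x)\,\phi(t,y)\,p(t,y-x),\qquad
\phi(t,x):=\Big(1\wedge\frac{\delta_D(x)}{t^{1/\alpha}}\Big)^{\alpha/2},
\end{equation}
where $\delta_D(x)=\dist(x,D^c)$. This is a factorization of the kind that Varopoulos \cite{Va03} found for diffusions. It has been extended to rough sets and to many other processes; see \cite{BGR10,BGR14,CKS14}. In these works the L\'evy measure has a radial density.

The L\'evy measure of a general symmetric stable process need not have a density at all. For this class, the boundary decay of solutions is known to be $\delta_D^{\alpha/2}$ \cite{RS16,RS17,Gr24}, and the free density has been studied in \cite{Hi03,Wa07,BS07}. The Harnack inequality can fail \cite{BS07,BC10}.

The closest earlier work on the killed process is that of Chen, Hu and Zhao \cite{CHZ25}, who treat the rectilinear stable process, whose coordinates are independent. They prove the upper bound in \eqref{e:classical} for all $C^{1,1}$ open sets, and large time estimates in bounded irreducible ones. They prove the lower bound in \eqref{e:classical} when, roughly speaking, any two points of $D$ can be joined within $D$ by changing each coordinate once. They also show that it can fail otherwise. To our knowledge, two questions have remained open. Does the upper bound hold for every spectral measure? And what is the sharp estimate when \eqref{e:classical} fails, even for the rectilinear process in a convex domain? We answer the first question for all $C^{1,\eta}$ open sets. We answer the second for every spectral measure, in a class of domains containing all bounded convex $C^{1,\eta}$ domains.

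One obstacle is that $p(t,z)$ need not stay bounded as $t\to0$ for fixed $z\ne0$. For the rectilinear process it is of order $t^{1-(d-1)/\alpha}$ on the axes. The usual proof of the upper bound takes a supremum over all short times, and so breaks down. Cho, Kim, Song and Vondra\v cek \cite{CKSV26} met the same obstacle for jump kernels that blow up at the boundary, and part of their argument resembles ours. In the proof of \cite[Proposition 4.1]{CKSV26} they cut the path at a long jump and distinguish whether it occurs early or late. They use the on-diagonal bound on a long time interval. On a short one they use an integral of the heat kernel against a weight, which keeps the boundary factor at the price of an integrable singularity in time \cite[Lemma 4.9]{CKSV26}. They do this for one jump, with the heat kernel estimates of a conservative process as input. We do it at all long jumps at once, and obtain a comparison principle that needs no such input.

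\medskip
Let $d\ge2$ and $\alpha\in(0,2)$. Let $\mu$ be a symmetric probability measure on $\mathbb S^{d-1}$ whose support spans $\R^d$, and set
\[
\nu(U):=\int_{\mathbb S^{d-1}}\int_0^\infty\1_U(\rho\theta)\,\rho^{-1-\alpha}\,d\rho\,\mu(d\theta).
\]
Let $X$ be the L\'evy process with exponent $\psi(\xi)=\int(1-\cos\xi\cdot h)\,\nu(dh)\asymp|\xi|^\alpha$. Up to a linear change of time, this is the general non-degenerate symmetric $\alpha$-stable process. From now on $p$ is its density, and $p_D$ is the continuous transition density of $X$ killed at the exit time $\tau_D$ (see Lemma \ref{l:density}).

Let $\eta\in(0,1]$. An open set $D\neq\R^d$ is $C^{1,\eta}$ if, in a ball of fixed radius around each boundary point, it is the region above the graph of a function with uniformly bounded $C^{1,\eta}$ norm. The inner unit normal at $z\in\partial D$ is $\bn(z)$.

\begin{thm}\label{t:upper}
Let $D$ be a $C^{1,\eta}$ open set. For every $T>0$ there is $C>0$ such that
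\[
p_D(t,x,y)\le C\,\phi(t,x)\,\phi(t,y)\,p(t,y-x),\qquad t\in(0,T],\ x,y\in D.
\]
If $D$ is a half-space, then \eqref{e:classical} holds for all $t>0$ and $x,y\in D$.
\end{thm}

To state the sharp estimate, define the one-jump kernel and its powers inside $D$ by
\begin{align*}
k(t,z)&:=t^{-d/\alpha}\Big(1\wedge t\,\nu\big(B(z,t^{1/\alpha})\big)\Big),\\
k^D_N(t,x,y)&:=\int_{D^{N-1}}\prod_{i=1}^Nk(t,z_i-z_{i-1})\,dz_1\cdots dz_{N-1},\qquad z_0=x,\ z_N=y.
\end{align*}
Put $D_r:=\{x:\delta_D(x)>r\}$. The following condition says that a jump can be moved away from the boundary without losing more than a constant factor in its rate.

\medskip
\noindent{\bf (A)} There are $K\ge1$ and $r_0>0$ such that, for $r\in(0,r_0]$ and $x,y\in D$ with $|x-y|>4Kr$,
\[
\nu\big(B(y-x,r)\big)\le\frac K{r^d}\int_{D_r\cap B(x,Kr)}\nu\big((D_r\cap B(y,Kr))-u\big)\,du .
\]

For bounded $C^{1,\eta}$ domains, we show in Section \ref{s:examples} that {\bf (A)} holds for every $\mu$ if $D$ is convex or strictly star-shaped, and for every $D$ if $\mu$ is doubling. For the rectilinear process it holds for almost every rotation of any bounded smooth domain.

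\begin{thm}\label{t:main}
Let $D$ be a bounded connected $C^{1,\eta}$ open set satisfying {\bf (A)}, for instance a convex one. Then for every sufficiently large integer $N$ and every $T>0$,
\begin{equation}\label{e:main}
p_D(t,x,y)\asymp\phi(t,x)\,\phi(t,y)\,k^D_N(t,x,y),\qquad t\in(0,T],\ x,y\in D.
\end{equation}
Moreover, for $t\in(0,T]$ and $x,x',y\in D$,
\begin{equation}\label{e:harnack}
k_N^D(t,x,y)\asymp k_N^D(t',x',y)\qquad\text{if }t\le t'\le2^\alpha t\text{ and }|x-x'|\le t^{1/\alpha}.
\end{equation}
\end{thm}

We do not determine the sharp small time estimate when {\bf (A)} fails. Example \ref{ex:fail} shows that it then need not have the form \eqref{e:main} for \emph{any} kernel satisfying \eqref{e:harnack}. For large times no condition is needed.

\begin{thm}\label{t:large}
Let $D$ be a bounded connected $C^{1,\eta}$ open set and let $\lambda_1$ be the first Dirichlet eigenvalue of $X$ in $D$. For every $T>0$,
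\[
p_D(t,x,y)\asymp e^{-\lambda_1t}\,\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2},\qquad t\ge T,\ x,y\in D.
\]
\end{thm}

\textbf{Organization of the paper.}
Section \ref{s:examples} verifies {\bf (A)} and gives examples. Section \ref{s:prelim} contains the exit estimates and the geometric part of the proof. Its main result, Proposition \ref{p:finite}, says that a bounded number of long jumps is enough. Section \ref{s:upper} proves the comparison principle and Section \ref{s:lower} the lower bound. The theorems, and an estimate for the Green function, are deduced in Section \ref{s:proofs}.

\textbf{Notation.}
We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if also $g\lesssim f$. Constants may depend on $d,\alpha,\mu,\eta$ and may change from line to line. In the theorems they may also depend on $D$, $N$ and $T$. The Lebesgue measure of $U$ is $|U|$.

\section{Examples}\label{s:examples}

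\subsection{Domains satisfying (A)}

\begin{prop}\label{p:A}
A bounded $C^{1,\eta}$ open set $D$ satisfies {\bf (A)} in each of the following cases.
\begin{itemize}
\item[(i)] There are no $z,z'\in\partial D$ with $\bn(z')=-\bn(z)$, $(z'-z)\cdot\bn(z)=0$ and $\frac{z'-z}{|z'-z|}\in\supp\mu$.
\item[(ii)] $\mu(B(\theta,2\rho))\lesssim\mu(B(\theta,\rho))$ for all $\theta\in\mathbb S^{d-1}$ and $\rho>0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Consider the compact set of triples $(z,z',\theta)\in\overline D\times\overline D\times\supp\mu$ with $z'-z\in[0,\infty)\theta$. For each triple there are $v\in\R^d$ and $a\in\R$ such that
\[
v\cdot\bn(z)\ge5\ \text{ if }z\in\partial D,\qquad (v+a\theta)\cdot\bn(z')\ge5\ \text{ if }z'\in\partial D.
\]
This is clear unless both points are on $\partial D$. In that case, if $\bn(z')\ne-\bn(z)$, take $a=0$ and let $v$ be a large multiple of $\bn(z)+\bn(z')$. Otherwise $\theta\cdot\bn(z')\ne0$ by hypothesis, and we take $v=5\bn(z)$ and a suitable $a$. Since $D$ is $C^1$,
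\begin{equation}\label{e:push}
x+rv\in D_{4r},\qquad y+r(v+a\theta')\in D_{4r}
\end{equation}
for all small $r$ and all $(x,y,\theta')\in D\times D\times\supp\mu$ in a neighborhood of the triple.

Let $\Sigma$ be the set of $\theta'\in\supp\mu$ for which $|x+\rho_0\theta'-y|<r$ for some $\rho_0>0$. By compactness there are $K_0$ and $r_0$ such that, for $r\le r_0$, $x,y\in D$ and $\theta'\in\Sigma$, \eqref{e:push} holds with some $v,a$ satisfying $|v|+|a|\le K_0$. Let $K\ge K_0+3$ and $|x-y|>4Kr$. If $u\in B(x+rv,r)$ and $|\rho-\rho_0-ra|<r$, then
\[
u\in D_r\cap B(x,Kr),\qquad u+\rho\theta'\in D_r\cap B(y,Kr),\qquad \rho\asymp|x-y|.
\]
By Fubini's theorem, the integral in {\bf (A)} is at least $cr^{d+1}|x-y|^{-1-\alpha}\mu(\Sigma)$. The left side of {\bf (A)} is at most $Cr|x-y|^{-1-\alpha}\mu(\Sigma)$. Hence {\bf (A)} holds for large $K$.

(ii) Doubling gives $\nu(B(z,r))\asymp r|z|^{-1-\alpha}\mu(B(z/|z|,r/|z|))$ for $|z|>2r$. Therefore $\nu(B(z,r))\asymp\nu(B(z',r))$ if $|z|>16r$ and $|z-z'|\le7r$. For small $r$ there are $x',y'\in D_{2r}$ within $3r$ of $x,y$. It suffices to restrict the two sets on the right of {\bf (A)} to $B(x',r)$ and $B(y',r)$.
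\end{proof}

Condition (i) holds for every $\mu$ if $D$ is strictly star-shaped, that is, if for some $x_0$ we have $(x_0-z)\cdot\bn(z)>0$ on $\partial D$. Indeed, $x_0$ cannot lie on both sides of a common tangent plane. This covers convex $D$.

If $D$ is $C^\infty$, the directions of the chords excluded in (i) are critical values of the map $(z,z')\mapsto(z'-z)/|z'-z|$, defined on $\partial D\times\partial D$ off the diagonal. By Sard's theorem they form a null set. So if $\supp\mu$ is finite, (i) holds for almost every rotation of $D$.

\subsection{The rectilinear stable process}
In this subsection $\mu$ is uniform on $\{\pm e_1,\dots,\pm e_d\}$ and $r=t^{1/\alpha}$. Put
\[
\widetilde k(t,z):=r^{-d}\sum_{i=1}^d\Big(1+\frac{|z\cdot e_i|}r\Big)^{-1-\alpha}\1_{\{\dist(z,\R e_i)<r\}}.
\]
Then $k(t,z)\lesssim\widetilde k(t,z)\lesssim k(2^\alpha t,z)$. By \eqref{e:harnack}, we may replace $k$ by $\widetilde k$ in \eqref{e:main}.

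\begin{example}
Let $D\subset\R^2$ be a bounded convex $C^{1,\eta}$ domain, and fix $x,y\in D$ and $n\ge2$. Suppose that $x$ can be joined to $y$ by $n$ axis-parallel moves with vertices in $D$, but not by fewer such moves with vertices in $\overline D$. Then
\[
p_D(t,x,y)\asymp t^n\quad\text{as }t\to0,\qquad\text{whereas}\quad p(t,y-x)\asymp t^2 .
\]

For the lower bound take $N\ge n$ and keep the first $N-n$ vertices in $B(x,r/4)$. A shortest chain has non-zero moves of alternating directions. In a fixed neighborhood of it, requiring each step to lie within $r$ of its axis imposes $n$ independent linear constraints of width $r$. Each of these $n$ steps has $\widetilde k\gtrsim r^{\alpha-1}$. So the integral is at least $cr^{n\alpha}=ct^n$.

For the upper bound, compactness gives $\eps>0$ such that, for small $t$, every contributing chain has at least $n$ steps longer than $\eps$, not all along the same axis. The part of $\widetilde k$ along one axis and outside $B(0,\eps)$ has mass $O(t)$. The convolution of the two such parts is uniformly $O(t^2)$, and $\widetilde k$ has bounded mass. This gives $O(t^n)$.
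\end{example}

\begin{example}\label{ex:fail}
Let $D\subset\R^2$ be a bounded connected $C^\infty$ domain that coincides with $\{x_2<x_1^2\}$ in $(-1,1)^2$ and with $\{x_2>0\}$ in $(9,13)\times(-1,1)$. We show that there is no $C$ such that
\begin{equation}\label{e:false}
\frac{p_D(t,x,y)}{\phi(t,x)}\le C\,\frac{p_D(t,x',y)}{\phi(t,x')}\qquad\text{whenever }t\le1,\ |x-x'|\le t^{1/\alpha}.
\end{equation}
We use two known facts in dimension one (see \cite{BGR10}). The stable density at time $s$ and distance $a$ is at most $Csa^{-1-\alpha}$. The probability of staying positive up to time $s$, starting from $a>0$, is comparable to $1\wedge a^{\alpha/2}s^{-1/2}$.

Fix $\eps\in(0,1/2)$ and let $t\to0$. Put $x=(\sqrt{\eps r},\eps r/2)$, $x'=x-re_2$ and
\[
u(\cdot):=\P_\cdot\big(X_t\in(10,12)\times(0,1),\ t<\tau_D\big).
\]
Write the first coordinate as $X^1=x_1+Y^1+Z^1$, where $Z^1$ collects the jumps larger than $1$. Let $G$ be the event that, during $[0,t]$, the process $Z^1$ jumps exactly once, $|Y^1|\le r^{3/4}$ and $|X^2|<1$. Call the jump time $S$.

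The event $\{X^1_t\in(10,12)\}\setminus G$ has probability $o(t)$. Indeed, two or more jumps have probability $O(t^2)$. Chebyshev's inequality for $\exp(Y_t^1\log(1/t))$ gives $\P(Y^1_t\ge8)=O(t^8)$. One jump has probability $O(t)$, and the other two conditions in $G$ are independent of $Z^1$ and fail with probability $o(1)$.

On $G\cap\{X^1_t\in(10,12)\}$ and for small $t$, we have $(X^1)^2\in[3\eps r/4,2\eps r]$ before time $S$, and $X^1\in(9,13)$ from then on. Survival thus forces $X^2_S\in(0,2\eps r]$ and $X^2>0$ on $[S,t]$. Since $x_2'\le-r/2$,
\[
u(x')\le C\int_0^t\eps\,(\eps r)^{\alpha/2}(t-s)^{-1/2}\,ds+o(t)\le C\eps^{1+\alpha/2}t+o(t).
\]
Starting from $x$, let the jump have size in $(10.5,11.5)$ and occur before time $\eps^\alpha t$. Let $X^2$ stay in $(\eps r/4,3\eps r/4)$ until time $\eps^\alpha t$, and in $(0,1)$ until time $t$. This gives $u(x)\ge c\,\eps^\alpha t\cdot\eps^{\alpha/2}$ for small $t$.

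Now $\phi(t,x)\le\eps^{\alpha/2}$ and $\phi(t,x')\ge1/2$. So \eqref{e:false} would imply $\eps^{3\alpha/2}\le C\eps^{1+\alpha}$, which is false for small $\eps$.
\end{example}

\section{Preliminary results}\label{s:prelim}

We may assume that $\eta<1$. Let $\sigma(y):=\dist(y,D^c)-\dist(y,D)$ be the signed distance. There is a constant $\Lambda$ such that
\begin{equation}\label{e:flat}
|\sigma(y)-\bn(z)\cdot(y-z)|\le\Lambda|y-z|^{1+\eta},\qquad z\in\partial D,\ y\in\R^d.
\end{equation}
For small $|y-z|$ this follows from the graph representation. Otherwise it suffices to note that the left side is at most $2|y-z|$. Let $\Lambda=\Lambda(D)$ be the least such constant; it is zero for half-spaces. With $r=t^{1/\alpha}$,
\begin{equation}\label{e:scaling}
\Lambda(r^{-1}D)=r^\eta\Lambda(D),\qquad p_D(t,x,y)=r^{-d}p_{r^{-1}D}(1,x/r,y/r),
\end{equation}
and $k_N^D$ scales in the same way as $p_D$.

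In Sections \ref{s:prelim}--\ref{s:lower} we therefore work at time $1$ and write $\phi(x):=\phi(1,x)$. Except in Proposition \ref{p:finite}, constants depend on $D$ only through an upper bound for $\Lambda$. We also allow $D=\R^d$, with $\sigma=\infty$, $\phi=1$ and $\Lambda=0$.

\begin{lemma}\label{l:geom}
For $x\in D$ and $R>0$ there is a unit vector $\be$ such that
\[
\sigma(v)\ge\big(\sigma(u)\wedge R\big)+\be\cdot(v-u)-50\Lambda R^{1+\eta}\qquad\text{for }u,v\in\overline{B(x,R)}.
\]
\end{lemma}

\begin{proof}
If $\sigma(x)\ge4R$, then $\sigma(v)\ge3R$ and any $\be$ works. Otherwise take a nearest point $z\in\partial D$, put $\be=\bn(z)$, and apply \eqref{e:flat} to $u$ and $v$, which are within $5R$ of $z$.
\end{proof}

Taking $R=6$, $u=x$ and $v=x+a\be$, we see that for small $\Lambda$ and every $x\in D$,
\begin{equation}\label{e:lift}
|D_{1/20}\cap B(x,1/4)|\ge c,\qquad\text{and there is }x^*\in D_4\text{ with }|x^*-x|=5.
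\end{equation}
If $x,y\in D$, $|x-y|\le R$ and $v$ is on the segment $[x,y]$, then $\be\cdot(v-u)\ge0$ for $u=x$ or for $u=y$. Hence
\begin{equation}\label{e:segment}
\sigma(v)\ge\big(\sigma(x)\wedge\sigma(y)\wedge R\big)-50\Lambda R^{1+\eta}.
\end{equation}

\subsection{Densities and exit estimates}
Let $Y$ be the L\'evy process obtained by removing from $X$ all jumps longer than $1$, and let $\tau^Y_U$ denote its exit times. Its exponent is at least $\psi-2/\alpha$, so its density is at most $Cs^{-d/\alpha}$ for $s\le1$. Its jumps are bounded, so $\sup_{s\le1}\E_0|Y_s|^b<\infty$ for every $b>0$. The next lemma is standard.

\begin{lemma}\label{l:density}
The process $X$ or $Y$, killed on leaving an open set $U$, has a symmetric transition density that is continuous on $(0,\infty)\times U\times U$. It is strictly positive if $U$ is connected.
\end{lemma}

\begin{proof}
Let $f_{s,x}$ be the density of the killed process at time $s$, started at $x$. If we kill only during $[\eps,s]$, the density changes in $L^1$ by at most the probability of leaving $U$ by time $\eps$. This tends to zero locally uniformly in $x$. The modified density is $L^1$-continuous in $x$, since translations are continuous in $L^1$. Hence $x\mapsto f_{s,x}$ is continuous in $L^1$, and by boundedness in $L^2$.

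The killed semigroup $(P_s)$ is self-adjoint, and $f(s,x,y):=\langle P_{s-2\eps}f_{\eps,x},f_{\eps,y}\rangle$ is a continuous version of the density. By the spectral theorem it is analytic in $s$ and positive for $x=y$. By the Chapman--Kolmogorov equation, ``$f(s,x,y)>0$ for some $s$'' is an equivalence relation with open classes, and positivity at one time persists at later times. For connected $U$, a zero of $f(\cdot,x,y)$ would therefore give an interval of zeros of a non-zero analytic function.
\end{proof}

The barriers in the next proof are of the kind used by Ros-Oton and Serra \cite{RS17}; see also \cite{BBC03,Gr24}.

\begin{lemma}\label{l:exit}
{\rm(i)} For $x\in D$ and $s\in(0,1]$,
\[
\P_x\big(\tau_D>1\wedge\tau_{B(x,1)}\big)\lesssim\phi(x),\qquad\P_x(\tau_D>s)\lesssim s^{-1/2}\phi(x).
\]
{\rm(ii)} For $s_0\in(0,1]$ there are $\eps\in(0,1/20)$ and $c>0$ with the following property. For every $x\in D$ there is a stopping time $S\le s_0$ such that
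\[
\P_x\big(S<\tau^Y_D,\ |Y_S-x|<1,\ \delta_D(Y_S)\ge\eps\big)\ge c\,\phi(x).
\]
\end{lemma}

\begin{proof}
We may assume $D\ne\R^d$. By \eqref{e:flat}, for $z,z'\in\partial D$ we have $|\bn(z)\cdot(z'-z)|\le\Lambda|z-z'|^{1+\eta}$ and $|\bn(z)-\bn(z')|\le6\Lambda|z-z'|^\eta$. Whitney's extension theorem \cite[Chapter VI, Theorem 4 and its proof]{St70} gives a function $\varrho$, smooth off $\partial D$, such that
\[
\|\varrho\|_{C^{1,\eta}(\R^d)}\le C,\qquad \varrho=0\text{ and }\nabla\varrho=\bn\text{ on }\partial D,\qquad|\nabla^2\varrho|\le C|\sigma|^{\eta-1}\text{ on }\{0<|\sigma|<1\}.
\]
In particular $|\varrho-\sigma|\le C|\sigma|^{1+\eta}$. Choose $\delta_0\le1/2$ so that $\varrho/\sigma$ and $|\nabla\varrho|$ lie in $[1/2,2]$ on $\{0<|\sigma|<\delta_0\}$. Let $w=\varrho$ on $\{0<\sigma<\delta_0\}$, $w=\delta_0$ on the rest of $D$, and $w=0$ off $D$. Then $0\le w\le1$ and $w^{\alpha/2}\asymp\phi$ on $D$.

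Let $0<\sigma(y)<\delta_0/2$, $a=w(y)$ and $\zeta=\nabla\varrho(y)$. Then
\begin{align*}
|w(y+h)-(a+\zeta\cdot h)_+|&\le C|h|^{1+\eta}&&\text{for all }h,\\
|w(y+h)-a-\zeta\cdot h|&\le Ca^{\eta-1}|h|^2&&\text{for }|h|\le a/8.
\end{align*}
The first bound is trivial for $|h|\ge\delta_0/2$. For smaller $h$ we have $w(y+h)=\varrho(y+h)_+$, and both bounds follow from Taylor's formula.

Let $L$ be the generator of $X$, and let $\lambda\in(0,1]$ satisfy $(1+\eta)\lambda<\alpha$. We compare $w(y+h)^\lambda$ with $(a+\zeta\cdot h)_+^\lambda$. We use the mean value theorem for $|h|\le a/8$, and the inequality $|u^\lambda-v^\lambda|\le|u-v|^\lambda$ otherwise. This gives
\[
\Big|Lw^\lambda(y)-\tfrac12\kappa(\lambda)\,a^{\lambda-\alpha}\int|\zeta\cdot\theta|^\alpha\mu(d\theta)\Big|\le Ca^{(1+\eta)\lambda-\alpha},
\]
where $\kappa(\lambda):=\int_0^\infty\big((1+u)^\lambda+(1-u)_+^\lambda-2\big)u^{-1-\alpha}du$. The function $u_+^{\alpha/2}$ is $\alpha$-harmonic on $(0,\infty)$ (see \cite[Section 5]{BBC03}), so $\kappa(\alpha/2)=0$. Since $\kappa$ is convex and $\kappa(0+)=-1/\alpha$, it is positive on $(\alpha/2,\alpha)$. Fix $\beta$ with
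\[
\alpha/2<\beta<\min\{1,\ (1+\eta)\alpha/2,\ \alpha/(1+\eta)\}.
\]
The term $a^{\beta-\alpha}$ dominates both error terms, and therefore
\begin{equation}\label{e:barrier}
Lw^\beta(y)-2|Lw^{\alpha/2}(y)|\to\infty\qquad\text{uniformly as }\sigma(y)\downarrow0.
\end{equation}

Fix $\chi\in C^2(\R^d;[0,1])$ with $\chi(0)=0$ and $\chi=1$ off $B(0,1)$. Put
\begin{align*}
F_+(s,y)&:=2w(y)^{\alpha/2}-w(y)^\beta+s+\chi(y-x),\\
F_-(s,y)&:=w(y)^{\alpha/2}+w(y)^\beta-2s/s_0-2\chi(y-x).
\end{align*}
The generator $L^Y$ of $Y$ satisfies $|L^Yf-Lf|\le2\|f\|_\infty/\alpha$. By \eqref{e:barrier}, for small $\eps$ we have $(\partial_s+L)F_+\le0$ and $(\partial_s+L^Y)F_-\ge0$ on $V:=B(x,1)\cap\{0<\sigma<\eps\}$. If $\sigma(x)\ge\eps$, the first bound in (i) is trivial and (ii) holds with $S=0$. So let $x\in V$.

We use Dynkin's formula on $V$. It holds on $V\cap\{\sigma>1/j\}$, because $F_\pm$ are bounded for $s\le1$ and $C^2$ near the closure of this set. We may let $j\to\infty$ by quasi-left-continuity, since $w$ is continuous at $\partial D$.

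For (i), let $S=1\wedge\tau_V$. Then $\E_x[F_+(S,X_S)]\le F_+(0,x)\lesssim\phi(x)$, and $F_+\ge0$. On $\{\tau_D>1\wedge\tau_{B(x,1)}\}$ we have $S=1$, or $|X_S-x|\ge1$, or $\sigma(X_S)\ge\eps$. In each case $F_+(S,X_S)\ge c$. This proves the first bound. The second follows by applying the first to $s^{-1/\alpha}D$.

For (ii), let $S=s_0\wedge\tau^Y_V$. Then $\phi(x)\lesssim F_-(0,x)\le\E_x[F_-(S,Y_S)]$. We have $F_-\le2$, and $F_-(S,Y_S)\le0$ unless $S<s_0$, $|Y_S-x|<1$ and $Y_S\in D$. In that case $S<\tau^Y_D$ and $\sigma(Y_S)\ge\eps$.
\end{proof}

\subsection{Chains of long jumps}
Put $\omega(u):=\frac12(1+|u|)^{-1-\alpha}$ and
\[
m(U):=\int_{\mathbb S^{d-1}}\int_\R\1_U(u\theta)\,\omega(u)\,du\,\mu(d\theta).
\]
This symmetric measure has mass $1/\alpha$. It satisfies $m\le\nu$ everywhere, and $\nu\le2^{1+\alpha}m$ on $\{|h|>1\}$. For $R\in(0,\infty]$ let $m_R$ be its restriction to $\{|h|\le R\}$. Part (i) below adapts the proof of Carath\'eodory's theorem on cones.

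\begin{lemma}\label{l:cara}
{\rm(i)} As measures, $m_R^{*(d+1)}\lesssim m_{2R}^{*d}$, uniformly in $R\in(0,\infty]$.

{\rm(ii)} There is $C_1$ such that $m_{C_1R}^{*d}(B(v,1))\gtrsim R^{-d(1+\alpha)}$ for $R\ge1$ and $|v|\le R$.
\end{lemma}

\begin{proof}
We have
\[
m_R^{*n}(U)=\int\mu^{\otimes n}(d\theta)\int_{[-R,R]^n}\1_U\Big(\sum_iu_i\theta_i\Big)\prod_i\omega(u_i)\,du.
\]
(i) Let $n=d+1$ and fix the $\theta_i$. Choose $a\ne0$ with $\sum a_i\theta_i=0$. Split the cube according to an index $j$ that minimizes $|u_j/a_j|$ among those with $a_j\ne0$. On the $j$-th piece keep $u_j$ and substitute $v_i=u_i-a_iu_j/a_j$ for $i\ne j$. The Jacobian is $1$, and
\[
\sum_{i\ne j}v_i\theta_i=\sum_iu_i\theta_i,\qquad|v_i|\le2|u_i|,\qquad\omega(u_i)\le2^{1+\alpha}\omega(v_i).
\]
Now integrate out $u_j$, sum over $j$, and integrate over the $\theta_i$.

(ii) Since $\supp\mu$ spans $\R^d$, for some $c>0$ the set $\{|\det(\theta_1,\dots,\theta_d)|>c\}$ has positive $\mu^{\otimes d}$-measure. On this set, the preimage of $B(v,1)$ under $u\mapsto\sum u_i\theta_i$ lies in $B(0,C_1R)$ and has volume at least $|B(0,1)|$.
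\end{proof}

Let $b\ge b_0:=d(1+\alpha)+2\alpha$ and $g(z):=(1+|z|)^{-b}$. Then
\begin{equation}\label{e:g}
g(z+z')\le(1+|z'|)^bg(z),\qquad g*g\lesssim g.
\end{equation}
We use the following symmetric kernels on $D$. Products denote composition over $D$.
\begin{gather*}
\kB_R(x,y):=\1_{\{|x-y|<R\}},\qquad\kB:=\kB_1,\qquad\kE(x,y):=g(y-x),\\
\kM f(x):=\1_{D_1}(x)\int(f\1_{D_1})(x+h)\,m(dh),\\
\kA:=\kB^2+\kB\kM\kB,\qquad\kT_n:=\kE(\kM\kE)^n.
\end{gather*}
Inequalities between these explicit kernels are meant at every $(x,y)\in D\times D$.

In the rest of this section $\Lambda$ is small. Then
\begin{equation}\label{e:elementary}
\kE\asymp\kB\kE\asymp\kE\kB\asymp\kE^2,\qquad\kE\lesssim\kE\kM\kE,\qquad\kB\lesssim\kB^2,\qquad\kB_{13}\lesssim\kB^{52}.
\end{equation}
The first assertion follows from \eqref{e:lift} and \eqref{e:g}. For the second, keep only the jumps of length at most $1$ that start in $B(x^*,1)$. For the last two, divide $[x,y]$ into $2$ or $52$ equal parts. By \eqref{e:segment}, each division point is within $1/8$ of some $x_i\in D$, and we integrate over the sets $D\cap B(x_i,1/4)$. It follows that $\kT_n\lesssim\kT_{n+1}$ and $\kA^n\lesssim\kA^{n+1}$.

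\begin{lemma}\label{l:sort}
There is $c_0>0$ such that the following hold for $x,y\in D$.
\begin{itemize}
\item[(i)] If $R\ge1\vee|x-y|$ and $\Lambda R^{1+\eta}\le c_0$, then $(m_R^{*d}*g)(y-x)\lesssim\kT_d(x,y)$.
\item[(ii)] If $\Lambda(1+|x-y|)^\eta\le c_0$, then $\kB_{13}(\kM\kB_{13})^{d+2}(x,y)\gtrsim(1+|x-y|)^{-b_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\kF=\kE$ or $\kF=\kB_{13}$, the kernel $\kF(\kM\kF)^n(x,y)$ equals
\begin{equation}\label{e:chain}
\int m^{\otimes n}(dh)\int\prod_{i=1}^n\1_{D_1}(u_i)\1_{D_1}(u_i+h_i)\prod_{i=0}^n\kF(u_i+h_i,u_{i+1})\,du_1\cdots du_n,
\end{equation}
where $u_0+h_0:=x$ and $u_{n+1}:=y$.

Given a unit vector $\be$, we measure heights in the direction $\be$. Call $h$ \emph{sorted} if, for some $j\in\{0,\dots,n\}$, we have $h_i\cdot\be\ge0$ exactly when $i\le j$. Every $h$ has a sorted rearrangement. For sorted $h$ put
\[
\xi_i:=x+h_1+\dots+h_{i-1}\quad(i\le j),\qquad\xi_i:=y-h_i-\dots-h_n\quad(i>j).
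\]
The points $\xi_i$ and $\xi_i+h_i$ are at least as high as $x$ if $i\le j$, and at least as high as $y$ if $i>j$. If $|u_i-\xi_i|<6$ for $1\le i\le n$, then
\begin{equation}\label{e:gaps}
|u_{i+1}-u_i-h_i|<12\quad(i\ne j),\qquad\Big|u_{j+1}-u_j-h_j-\Big(y-x-\sum_ih_i\Big)\Big|<12.
\end{equation}

(i) Take $n=d$ and let $\be$ be given by Lemma \ref{l:geom} with radius $(d+7)R$. Restrict \eqref{e:chain} to sorted $h$ with $|h_i|\le R$, and to $u_i\in B(\xi_i+5\be,1)$. For small $c_0$, Lemma \ref{l:geom} with $u=x$ or $u=y$ shows that $u_i,u_i+h_i\in D_1$. By \eqref{e:gaps}, the inner integral is at least $cg(y-x-\sum h_i)$. This function is symmetric in the $h_i$, so the sorted $h$ carry at least $1/d!$ of its integral against $m_R^{\otimes d}$.

(ii) Since $\mu$ is symmetric and $\inf_{|\be|=1}\int|\theta\cdot\be|\,\mu(d\theta)>0$, there is $\gamma\in(0,1)$ with $\mu\{\theta\cdot\be\ge\gamma\}\ge\gamma$ for all unit vectors $\be$. Let $n=d+2$ and $R=|x-y|+16/\gamma$. Take $\be$ from Lemma \ref{l:geom} with radius $C_2R$, where $C_2=11+5dC_1$. The set
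\[
H:=\{\rho\theta:R\le\rho\le2R,\ \theta\in\mathbb S^{d-1},\ \theta\cdot\be\ge\gamma\}
\]
satisfies $m(H)\gtrsim R^{-\alpha}$. Restrict \eqref{e:chain} to sorted $h$ such that
\[
h_1\in H,\qquad h_n\in-H,\qquad|h_i|\le5C_1R\ \ (1<i<n),\qquad\Big|y-x-\sum_ih_i\Big|<1.
\]
By Lemma \ref{l:cara}(ii) and symmetry in the $d$ middle jumps, these $h$ have measure at least $cR^{-b_0}$.

Restrict further to $u_1\in B(x^*,1)$, $u_n+h_n\in B(y^*,1)$, and $u_i\in B(\xi_i,1)$ for $1<i<n$. Then $u_1$ and $u_n+h_n$ lie in $D_1$. Each of the other points $u_i$ and $u_i+h_i$ is higher than $x$ or $y$ by at least $\gamma R-6$. For small $c_0$ we have $50\Lambda(C_2R)^{1+\eta}\le\gamma R/2$, so these points also lie in $D_1$. By \eqref{e:gaps}, the integrand in \eqref{e:chain} equals $1$.
\end{proof}

\begin{prop}\label{p:finite}
Let $D$ be $\R^d$, a half-space, or $r^{-1}\Omega$, where $\Omega$ is a fixed bounded connected $C^{1,\eta}$ open set and $r$ is sufficiently small. There are $b\ge b_0$ and integers $N_0,N_1\ge1$ such that $\Pi:=\kT_{N_0}$ satisfies
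\[
\kE\lesssim\kE\kM\kE\lesssim\Pi,\qquad\Pi^2\lesssim\Pi,\qquad\Pi\lesssim\kA^{N_1}.
\]
The numbers $b,N_0,N_1$ and all constants are independent of $r$. In the first two cases $b=b_0$ and $\Pi(x,y)\asymp(m^{*d}*g)(y-x)$.
\end{prop}

\begin{proof}
\emph{Step 1: the choice of $b$.} By \eqref{e:elementary} and Lemma \ref{l:sort}(ii), there is $n_1$ such that
\[
\kA^{n_1}(x,y)\gtrsim(1+|x-y|)^{-b_0}\qquad\text{for }|x-y|\le R_0.
\]
In the first two cases $R_0=\infty$, and we put $b=b_0$. In the third case $R_0=c_1/r$ with $c_1=c_1(\Omega)$, by \eqref{e:scaling}. Since $\Omega$ is bounded and connected, there is $n_2$ such that any two of its points are joined by a sequence of $n_2$ steps in $\Omega$, each of length at most $c_1/2$. Rescale this sequence and integrate over unit balls around its points. By \eqref{e:lift} we get $\kA^{n_1n_2}\gtrsim R_0^{-b_0n_2}$ on $D\times D$. We put $b=b_0n_2$.

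In all cases $\kE$ is now dominated by a power of $\kA$. The same holds for each $\kT_n$, because $\kT_n\lesssim\kE(\kB\kM\kB\kE)^n$.

\emph{Step 2: $\kT_{N_0+1}\lesssim\kT_{N_0}$ for some $N_0$.} If $\Lambda=0$, Lemma \ref{l:cara}(i) and Lemma \ref{l:sort}(i) with $R\to\infty$ give
\[
\kT_{d+1}(x,y)\lesssim(m^{*(d+1)}*g)(y-x)\lesssim(m^{*d}*g)(y-x)\lesssim\kT_d(x,y).
\]
So $N_0=d$ works, and the last assertion of the proposition follows.

Let $D=r^{-1}\Omega$ and $\ell=r^{-\eta/2}$. Then $\Lambda\ell^{1+\eta}\to0$ as $r\to0$, because $\eta<1$. Write $\kM\kE=\kG_1+\kG_2$, where $\kG_1$ is obtained by restricting both $m$ and $g$ to $\overline{B(0,\ell)}$. The kernel $\kG_1^{d+1}(x,y)$ vanishes for $|x-y|>2(d+1)\ell$. By Lemma \ref{l:cara}(i), and Lemma \ref{l:sort}(i) with $R=2(d+1)\ell$, for the remaining pairs we have
\begin{equation}\label{e:block}
\kG_1^{d+1}(x,y)\lesssim(m_{2\ell}^{*d}*g)(y-x)\lesssim\kT_d(x,y).
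\end{equation}
Also, $\kG_1$ and $\kG_2$ are dominated by convolution kernels of mass $C$ and $C\ell^{-\alpha}$, respectively.

Fix an integer $j\ge2b/(\alpha\eta)$ and let $N_0+1=j(d+1)$. Expand $\kT_{N_0+1}=\kE(\kG_1+\kG_2)^{N_0+1}$, and divide each word in $\kG_1,\kG_2$ into $j$ blocks of length $d+1$. If some block equals $\kG_1^{d+1}$, the term is at most $C\kT_{N_0}$, by \eqref{e:block} and $\kE^2\lesssim\kE$. Otherwise $\kG_2$ occurs at least $j$ times, and the term is at most $C\ell^{-\alpha j}\le Cr^b$. Since $D$ has diameter at most $C/r$, we have $r^b\lesssim\kE\lesssim\kT_{N_0}$.

Finally, $\Pi^2\lesssim\kT_{2N_0}\lesssim\Pi$ by repeated use of Step 2.
\end{proof}

\section{Small time heat kernel upper bound}\label{s:upper}

In this section $\Lambda$ is bounded but need not be small, and $b\ge b_0$ is fixed. Define
\[
\kJ f(x):=\int_{|h|>1}(f\1_D)(x+h)\,\nu(dh),\qquad x\in D.
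\]
We prove the following comparison principle.

\begin{prop}\label{p:upper}
Let $\Pi:D\times D\to(0,\infty)$ be symmetric. Suppose that, for all $x,u,y\in D$,
\begin{equation}\label{e:hyp}
\Pi(u,y)\le(1+|u-x|)^b\,\Pi(x,y),\qquad\kE\le C_0\Pi,\qquad\kJ\Pi\le C_0\Pi.
\end{equation}
Then $p_D(1,x,y)\le C\phi(x)\phi(y)\Pi(x,y)$ for all $x,y\in D$, where $C$ depends on $\Pi$ only through $C_0$ and $b$.
\end{prop}

Let $\kP_s$ be the operator with kernel $p_D(s,\cdot,\cdot)$. Let $T_\star$ be the time of the first jump of $X$ longer than $1$, and put
\[
\kQ_sf(x):=\E_x[f(X_s);s<\tau_D\wedge T_\star]=e^{-s/\alpha}\,\E_x[f(Y_s);s<\tau^Y_D].
\]
Denote the kernel of $\kQ_s$ by $q(s,x,y)$. Conditioning on the times and sizes of the long jumps gives Meyer's decomposition \cite{Me75}:
\begin{equation}\label{e:meyer}
\kP_s=\kQ_s+\sum_{n\ge1}\int_{s_0+\dots+s_n=s}\kQ_{s_0}\kJ\kQ_{s_1}\cdots\kJ\kQ_{s_n}\,ds_1\cdots ds_n,
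\end{equation}
with all $s_i>0$. In the whole space, decompositions of this kind are used for anisotropic and kinetic processes in \cite{Wa07,HZ24,AN26}.

Inequalities involving $\kP_s$ or $\kQ_s$ are understood almost everywhere, that is, after testing against two non-negative functions. Since $\kJ$ and $\kQ_s$ are symmetric, we may take adjoints. A function on $D$ also denotes the corresponding multiplication operator. Put $\phi_s:=1\wedge(s^{-1/2}\phi)$.

\begin{lemma}\label{l:weighted}
For $s\in(0,1]$ and $x,y\in D$,
\begin{gather}
\int_Dq(s,x,u)(1+|u-x|)^b\,du\lesssim\phi_s(x),\label{e:weighted}\\
q(s,x,y)\lesssim s^{-d/\alpha}\phi_s(x)\phi_s(y)\,g(y-x).\label{e:pointwise}
\end{gather}
\end{lemma}

\begin{proof}
The left side of \eqref{e:weighted} is bounded, by the moment bound for $Y$. Let $S=\tau_{B(x,1)}$. The event $\{s<S\}$ contributes at most $2^b\,\P_x(\tau_D>s)$. On $\{S\le s<\tau_D\wedge T_\star\}$ we have $|X_S-x|\le2$. By the strong Markov property and the moment bound, this event contributes at most $C\,\P_x(S<\tau_D)$. Lemma \ref{l:exit}(i) now gives \eqref{e:weighted}.

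Next use the inequality $(1+|x-y|)^b\le2^b\big((1+|x-u|)^b+(1+|u-y|)^b\big)$ in the identity $q(s,x,y)=\int q(s/2,x,u)q(s/2,u,y)\,du$. In each term, bound the unweighted factor by $Cs^{-d/\alpha}$ and apply \eqref{e:weighted} to the other. This gives $q(s,x,y)\lesssim s^{-d/\alpha}g(y-x)$. Insert this bound for the middle factor of $\kQ_s=\kQ_{s/3}^3$. By \eqref{e:g},
\[
g(v-u)\le(1+|u-x|)^b(1+|v-y|)^b\,g(y-x),
\]
so \eqref{e:pointwise} follows from \eqref{e:weighted} applied to the two outer factors.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
By \eqref{e:hyp}, \eqref{e:weighted} and symmetry, for $s\le1$,
\begin{equation}\label{e:absorb}
\kQ_s\Pi\le C\phi_s\Pi,\qquad\Pi\kQ_s\le C\Pi\phi_s,\qquad\kJ\Pi\le C\Pi,\qquad\Pi\kJ\le C\Pi.
\end{equation}
Take $s=1$ in \eqref{e:meyer}. The term $\kQ_1$ is covered by \eqref{e:pointwise}. For $n\ge1$, at least one $s_j$ is at least $1/(n+1)$. We apply \eqref{e:pointwise} on this interval only:
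\[
\kQ_{s_j}\le C(n+1)^{d/\alpha}\phi_{s_j}\Pi\,\phi_{s_j}.
\]
Using \eqref{e:absorb}, we absorb one at a time the factors to its left, and then those to its right. Each $\phi_{s_i}$ that is not in an outermost position is bounded by $1$. Hence, after enlarging $C$,
\[
\kQ_{s_0}\kJ\cdots\kJ\kQ_{s_n}\le C^n\,\phi_{s_0}\Pi\,\phi_{s_n}\le C^n(s_0s_n)^{-1/2}\,\phi\,\Pi\,\phi .
\]
Dirichlet's integral gives
\[
\int_{s_0+\dots+s_n=1}(s_0s_n)^{-1/2}\,ds_1\cdots ds_n=\frac\pi{(n-1)!}.
\]
Summing over $n$ yields $\kP_1\lesssim\phi\,\Pi\,\phi$. The first condition in \eqref{e:hyp} makes $\Pi$ continuous, so the bound holds everywhere.
\end{proof}

\section{Small time heat kernel lower bound}\label{s:lower}

This section proves that every fixed power of $\kA$ gives a lower bound.

\begin{prop}\label{p:lower}
For every $N\ge1$ there are $\Lambda_1,c>0$ such that $\kP_1\ge c\,\phi\,\kA^N\phi$ whenever $\Lambda\le\Lambda_1$.
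\end{prop}

We first treat paths without long jumps.

\begin{lemma}\label{l:near}
For $s_0\in(0,1]$ there are $\Lambda_1,c>0$ such that, if $\Lambda\le\Lambda_1$, then
\[
q(s,x,y)\ge c\,\phi(x)\phi(y)\qquad\text{for }s\in[s_0,1],\ x,y\in D,\ |x-y|\le5.
\]
\end{lemma}

\begin{proof}
Take $\eps$ from Lemma \ref{l:exit}(ii), applied with $s_0/4$ and $\Lambda\le1$, and let $n=\lceil200/\eps\rceil$. Lemma \ref{l:density} for $Y$ in $B(0,\eps/4)$, translation invariance and domain monotonicity give
\[
q(s,u,v)\ge c\qquad\text{for }s\in[s_0/(4n),1],\ \sigma(u)\ge\eps/4,\ |u-v|\le\eps/8.
\]
Suppose that $\sigma(u),\sigma(v)\ge\eps$ and $|u-v|\le7$. For small $\Lambda_1$, \eqref{e:segment} gives $\sigma\ge\eps/2$ on $[u,v]$. Divide this segment into $n$ equal parts, and use the Chapman--Kolmogorov equation over balls of radius $\eps/32$ around the division points. We obtain $q(s,u,v)\ge c$ for $s\in[s_0/4,1]$.

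Now let $s\in[s_0,1]$. The strong Markov property at the time $S$ of Lemma \ref{l:exit}(ii) gives $q(s/2,x,v)\gtrsim\phi(x)$ for almost every $v$ with $\sigma(v)\ge\eps$ and $|v-x|\le6$. The same holds with $y$ in place of $x$. Integrate the product of the two bounds over $D_{1/20}\cap B(x,1/4)$ and use \eqref{e:lift}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Let $s=1/N$ and apply Lemma \ref{l:near} with $s_0=s/3$. The first two terms of \eqref{e:meyer} give
\[
\kP_s\ge\kQ_s+\int_{s/3}^{2s/3}\kQ_{s-s_1}\kJ\kQ_{s_1}\,ds_1\gtrsim\phi\,\big(\kB_5+\kB_2\,\phi\,\kJ\,\phi\,\kB_2\big)\,\phi.
\]
Write $\kM=\kM'+\kM''$, where $\kM'$ comes from the jumps with $|h|\le1$. Then $\kB_2^2+\kB_2\kM'\kB_2\lesssim\kB_5$. Also $\kM''\le\phi\,\kJ\,\phi$, because $m\le\nu$ and $\phi=1$ on $D_1$. With $I$ the identity, it follows that
\[
\kP_s\gtrsim\phi\,\kB_2(I+\kM)\kB_2\,\phi.
\]
By \eqref{e:lift}, $\kB_2\,\phi^2\,\kB_2\gtrsim\kB_{3/2}$. Also $\kB_{3/2}\ge\kB$, and the argument above remains valid with $\kB_3$ in place of $\kB_2$ once we know that $\kQ_s\gtrsim\phi\,\kB_7\,\phi$. To see the latter, let $|x-y|<7$. By \eqref{e:segment} there is $x_1\in D$ within $1/8$ of the midpoint of $[x,y]$. Integrating $q(s/2,x,v)q(s/2,v,y)$ over $D_{1/20}\cap B(x_1,1/4)$ and using Lemma \ref{l:near} gives $q(s,x,y)\gtrsim\phi(x)\phi(y)$. Since $\kB_3^2+\kB_3\kM'\kB_3\lesssim\kB_7$, we conclude that
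\[
\kP_s\gtrsim\phi\,\kB_3(I+\kM)\kB_3\,\phi.
\]
By \eqref{e:lift} again, $\kB_3\,\phi^2\,\kB_3\gtrsim\kB_2\gtrsim\kB^2$. Therefore
\[
\kP_1=\kP_s^N\gtrsim\phi\,\big(\kB(I+\kM)\kB\big)^N\phi=\phi\,\kA^N\phi.\qedhere
\]
\end{proof}

\section{Proofs of main results and Green function estimates}\label{s:proofs}

Let $D$ and $\Pi$ be as in Proposition \ref{p:finite}. By \eqref{e:g}, $\Pi$ satisfies the first condition in \eqref{e:hyp}, and so is continuous. Since $N_1$ does not depend on $r$, Proposition \ref{p:lower} applies with $N=N_1$ for all small $r$. Thus
\begin{equation}\label{e:lowerPi}
p_D(1,x,y)\gtrsim\phi(x)\phi(y)\,\Pi(x,y),\qquad x,y\in D.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Let $b=b_0$ and $\Pi_0(x,y):=(m^{*d}*g)(y-x)$. On any open set, $\Pi_0$ satisfies the first two conditions in \eqref{e:hyp} by \eqref{e:g}. It satisfies the third by Lemma \ref{l:cara}(i), since $\nu\lesssim m$ on $\{|h|>1\}$. Proposition \ref{p:upper} and \eqref{e:lowerPi}, applied to $\R^d$, give $p(1,y-x)\asymp\Pi_0(x,y)$.

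For $t\le T$ we have $\Lambda(t^{-1/\alpha}D)\le T^{\eta/\alpha}\Lambda(D)$. So Proposition \ref{p:upper} for $t^{-1/\alpha}D$, together with \eqref{e:scaling}, gives the upper bound. For a half-space, the constant does not depend on $T$, and \eqref{e:lowerPi} gives the matching lower bound because $\Pi\asymp\Pi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
Fix a small $t_1<T$. The set $t_1^{-1/\alpha}D$ is bounded, so $\Pi\gtrsim\kE\ge c$ on it. Theorem \ref{t:upper} and \eqref{e:lowerPi} give
\[
p_D(t_1,x,y)\asymp\delta_D(x)^{\alpha/2}\delta_D(y)^{\alpha/2}.
\]
The operators $\kP_t$ are compact, self-adjoint and positivity preserving. Hence there is a non-zero $\varphi\ge0$ with $\kP_t\varphi=e^{-\lambda_1t}\varphi$ for all $t>0$. Taking $t=t_1$ shows that $\varphi\asymp\delta_D^{\alpha/2}$, so $p_D(t_1,x,y)\asymp\varphi(x)\varphi(y)$. Applying $\kP_{t-t_1}$ in the variable $x$ proves the theorem.
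\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
First let $t\le t_0$ with $t_0$ small. We work in $t^{-1/\alpha}D$, with $\Pi$ from Proposition \ref{p:finite}. For $a\in[1,2]$ put $\kK_a(x,y):=1\wedge\nu(B(y-x,a))$. Every neighborhood of the origin has infinite $\nu$-measure, so
\begin{equation}\label{e:Kbelow}
\kB\le\kK_1,\qquad\kM\kB\lesssim\kK_1,\qquad\kJ\kB\lesssim\kK_1.
\end{equation}
Apply {\bf (A)} with $r=2t^{1/\alpha}$. After rescaling, the jumps on its right side are longer than $1$, and for these $\nu\lesssim m$. We obtain
\begin{equation}\label{e:Kabove}
\kK_a\le\kK_2\lesssim\kB_{9K}+\kB_{2K}\kM\kB_{2K}\lesssim\kE\kM\kE\lesssim\Pi.
\end{equation}
This is the only use of {\bf (A)}. By \eqref{e:elementary}, \eqref{e:Kbelow} and \eqref{e:Kabove},
\[
\kJ\Pi\lesssim\kJ\kB\Pi\lesssim\kK_1\Pi\lesssim\Pi^2\lesssim\Pi.
\]
So $\Pi$ satisfies \eqref{e:hyp}. By Proposition \ref{p:upper} and \eqref{e:lowerPi}, the rescaled heat kernel at time $1$ is comparable to $\phi(x)\phi(y)\Pi(x,y)$.

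By \eqref{e:Kbelow}, $\kA\lesssim\kK_1^2$. For $N\ge2N_1$ and $a\in[1,2]$ it follows that
\[
\Pi\lesssim\Pi\,\kB^{N-2N_1}\lesssim\kA^{N_1}\kB^{N-2N_1}\lesssim\kK_1^N\le\kK_a^N\lesssim\Pi^N\lesssim\Pi.
\]
The case $a=1$ and scaling give \eqref{e:main} for $t\le t_0$. Since $k(a^\alpha,y-x)\asymp\kK_a(x,y)$, the same display and the first condition in \eqref{e:hyp} give \eqref{e:harnack} for $t\le t_0$.

For $t_0\le t\le2^\alpha T$ we have $k(t_0,z)\lesssim k(t,z)\lesssim1$. Also $k_N^D(t_0,x,y)\ge c$ on $D\times D$, because $\Pi\gtrsim\kE$ and $D$ is bounded. Hence $k_N^D(t,x,y)\asymp1$ in this range. This proves \eqref{e:harnack} for the remaining times, and \eqref{e:main} then follows from Theorem \ref{t:large}.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{t:main}, the Green function of $X$ in $D$ satisfies
\[
G_D(x,y)\asymp\int_0^1\phi(t,x)\,\phi(t,y)\,k_N^D(t,x,y)\,dt,\qquad x,y\in D,
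\]
where the two sides may be simultaneously infinite.
\end{corollary}

\begin{proof}
We have $\lambda_1>0$, since $p_D(t,x,y)\le Ct^{-d/\alpha}$. By Theorem \ref{t:large}, the integral of $p_D(t,x,y)$ over $[1,\infty)$ is comparable to its integral over $[1/2,1]$. It remains to integrate \eqref{e:main} over $(0,1]$.
\end{proof}

\end{document}
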